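# The exact free energy of place-cell networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of place cells store many spatial maps in one synaptic matrix. At high storage, their free energy has so far been computed under the assumption of replica symmetry. We remove this assumption for the Battaglia–Treves network with Boolean neurons. We prove a Parisi-type formula valid at every load, noise level and inhibition strength, and for every centred square-integrable kernel, including discontinuous and indefinite ones. For the cosine kernel we then test the replica-symmetric formula of Centonze, Treves, Agliari and Barra. It is exact in a retrieval region of positive load, and it fails at low noise for every positive load.

## 1. Introduction

A hippocampal place cell fires when an animal visits a particular region of its environment. In a new environment, the same cells are assigned to unrelated regions. Battaglia and Treves [2] modelled this by a recurrent network whose synapses add up one distance-dependent kernel per stored map. A map is retrieved when the activity forms a bump in it, while the other maps act as quenched noise.

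Centonze, Treves, Agliari and Barra [1] studied the version with $N$ Boolean neurons, the cosine kernel and about $\alpha N$ maps. They derived its free energy by Guerra interpolation, assuming that the order parameters self-average (replica symmetry, RS). Solving the resulting equations numerically, they found a positive storage capacity. Replica computations for other kernels [2–4] use the same ansatz.

For simpler networks this assumption has recently been removed. Ali, Boursier, Chen, Ho, Issa and Mourrat [5] obtained the free energy of the Hopfield model; see also [6, 7]. Their model has $\pm1$ neurons and a positive kernel of rank one, and their proof passes through the dual bipartite network. Place-cell kernels generally have infinite rank. They may also have negative eigenvalues, which admit no real bipartite dual. Indefinite spectra are allowed in [10], but with Haar eigenvectors and hence without stored maps.

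Here we compute the free energy for an arbitrary kernel, with no assumption on the overlaps (Theorem 1). The formula also gives the free energy at any prescribed overlap with a map. We use it to show that the formula of [1] is correct in a retrieval region and incorrect at low noise (Theorem 2).

Several ingredients come from earlier work. The idea of retaining finitely many patterns and making the others Gaussian is from [5]. Our Gaussian step extends the Ising perceptron formula [8] (see also [9]) to Boolean neurons with prescribed activities. It combines Mourrat's contact-point argument [12] with the cavity scheme of [14], closed by convexity as in [9, 13]. The convexity theorem it needs is due to Boursier and Mourrat [11].

Sec. 2 defines the model and states the results. Sec. 3 proves Theorem 1, and Sec. 4 treats the cosine kernel. Sec. 5 concludes, and App. A contains the interpolation and cavity computations.

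## 2. The model: from the kernel to the free energy

### 2.1 Maps, kernel and partition function

**Definition 1 (Maps and kernel).** The environment is a standard probability space $(\Omega,\pi)$. The place-field centres $r_i^\mu$, for $i\le N$ and $\mu\le K$, are independent with law $\pi$, and $K/N\to\alpha\in(0,\infty)$. The kernel $\mathcal K\in L^2(\pi\otimes\pi)$ is symmetric and centred: $\int\mathcal K(\cdot,r)\pi(dr)=0$. Its eigenvalues are $\kappa_k$. Given $\beta>0$, we put $c_k=\beta\kappa_k$.

**Definition 2 (Partition function).** Let $\eta:\Omega\to\mathbb R^D$ be bounded and measurable, and let $U$ be continuous. Put $m(s)=\frac1N\sum_is_i$ and $x(s)=\frac1N\sum_i\eta(r_i^1)s_i$, and set

$$
Z_N=\sum_{s\in\{0,1\}^N}\exp\Big(\frac\beta N\sum_{\mu\le K}\sum_{i<i'}\mathcal K(r_i^\mu,r_{i'}^\mu)s_is_{i'}+NU(m(s),x(s))\Big).
$$

**Remark 1.** The model of [1], which we call the *cosine model*, has

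$$
\Omega=S^{d-1},\quad \mathcal K(r,r')=r\cdot r',\quad\eta(r)=r,\quad U=\tfrac\beta2(1-\lambda)m^2+\tfrac{\alpha\beta}2m .
$$

Here $\pi$ is uniform, $d\ge2$, and $\kappa_k=1/d$ for $k\le d$. The last term of $U$ restores the self-couplings, which are included in the calculation of [1]. Definition 1 also covers, after centring, the step kernel of [3]. Its eigenvalues take both signs and are not absolutely summable.

### 2.2 Order parameters and their functionals

**Definition 3 (Profiles).** A profile is a measurable function $\rho:\Omega^j\to[0,1]$, with $j\ge1$ arbitrary. It gives the mean activity of a neuron as a function of its centres in $j$ maps. Viewing $\rho$ as a random variable under $\pi^{\otimes j}$, we write $\nu_\rho$ for its law and $\rho^\mu=\mathbb E[\rho\mid r^\mu]$.

**Definition 4 (Paths).** A path is a bounded, nondecreasing, right-continuous map $q:[0,1)\to[0,\infty)$. We write $\mathcal Q$ for the set of paths, $\mathcal Q_\tau$ for those bounded by $\tau$, $q(1)=\sup q$, and $\int q=\int_0^1q$. For $q\in\mathcal Q_\tau$, let $\zeta(t)=|\{q\le t\}|$ and $T_f(q,\tau)=\Phi(0,0)$, where

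$$
\partial_t\Phi+\tfrac12(\Phi''+\zeta\,\Phi'^2)=0,\qquad\Phi(\tau,\cdot)=f .
$$

For $f(y)=\log(1+e^{y+\psi-\tau/2})$, the value $\ell(h,\psi)=T_f(h,\tau)$ does not depend on $\tau\ge h(1)$. For $\rho\in[0,1]$ and a law $\nu$ on $[0,1]$, put

$$
\ell_\rho(h)=\inf_{\psi\in\mathbb R}\{\ell(h,\psi)-\psi\rho\},\qquad \ell_\nu(h)=\int\ell_\rho(h)\,\nu(d\rho).
$$

**Definition 5 (Entropy and cross-talk).** Let $\nu$ have mean $m$. For $q\in\mathcal Q_m$, put $\Lambda(t)=m-t-\int(q-t)_+$ and

$$
S(q)=\sup_{h\in\mathcal Q}\Big\{\ell_\nu(h)+\tfrac12\int hq\Big\},\qquad
\mathcal E(q)=\frac12\sum_k\int_0^m\frac{c_k^2\Lambda(t)}{1-c_k\Lambda(t)}\,dt .
$$

We set $\mathcal E(q)=+\infty$ if $c_k\Lambda(0)\ge1$ for some $k$. Finally,

$$
\mathcal P(\nu)=\min_{q\in\mathcal Q_m}\{S(q)+\alpha\mathcal E(q)\}.\tag{1}
$$

### 2.3 The free energy and the range of replica symmetry

**Theorem 1.** *For all $\alpha,\beta,\mathcal K,\eta,U$ as above, $N^{-1}\log Z_N$ converges in $L^1$ to $A=\sup_\rho\mathcal A(\rho)$. The supremum runs over all profiles, and*

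$$
\mathcal A(\rho)=U\big(\mathbb E\rho,\ \mathbb E[\eta(r^1)\rho]\big)+\frac\beta2\sum_{\mu\le j}\langle\rho^\mu,\mathcal K\rho^\mu\rangle_{L^2(\pi)}+\mathcal P(\nu_\rho).
$$

Since $U$ is arbitrary, the theorem also determines the large deviations of $(m(s),x(s))$, and with them the free energy of metastable bumps.

**Corollary 1 (Self-consistency).** *Let $\mathcal K\neq0$ and $p_\nu=-2\nabla\ell_\nu$. Every minimizer in (1) satisfies*

$$
q=p_\nu(h),\qquad h(v)=\alpha\sum_k\int_0^{q(v)}\frac{c_k^2\,dt}{(1-c_k\Lambda(t))^2}.\tag{2}
$$

We now recall the result of [1] for the cosine model. Let $\sigma(y)=(1+e^{-y})^{-1}$, let $z$ be a standard Gaussian variable, and let $\chi=\beta(m-q)/d$. Put

$$
\Theta(m,q)=\frac\beta2(1-\lambda)m^2+\frac{\alpha\beta q}{2(1-\chi)}-\frac{\alpha d}2\log(1-\chi).
$$

An *RS solution* is a triple $(\bar m,\bar q,\bar x)$ with $\bar\chi<1$ such that

$$
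\bar m=\mathbb E\sigma(Y),\qquad\bar q=\mathbb E\sigma(Y)^2,\qquad\bar x=\mathbb E[r\sigma(Y)],\tag{3}
$$

where

$$
Y=\bar\psi+\beta\bar x\cdot r+\sqrt{\bar h}\,z,\qquad \bar h=\frac{\alpha\beta^2\bar q}{d(1-\bar\chi)^2},\qquad\bar\psi=\beta(1-\lambda)\bar m+\frac{\alpha\beta}{2(1-\bar\chi)} .
$$

Its profile is $\bar\rho(r)=\mathbb E_z\sigma(Y)$. After rearrangement, the free energy in Theorem 1 of [1] reads

$$
A^{RS}=\mathbb E\log(1+e^Y)-\tfrac\beta2|\bar x|^2+\Theta(\bar m,\bar q)-\tfrac{\bar h}2(\bar m-\bar q)-\bar\psi\bar m .
$$

**Theorem 2.** *In the cosine model:*

1. *Every RS solution satisfies $\mathcal A(\bar\rho)\le A^{RS}$.*
2. *For each $\beta>4d$ there is $\varepsilon>0$ with the following property. If $\alpha<\varepsilon$ and $|\lambda-1|<\varepsilon$, there is an RS solution with $\bar x\ne0$ and $A=\mathcal A(\bar\rho)=A^{RS}$. Every maximizing sequence of profiles tends to $\bar\rho$ in $L^2$, up to rotations and relabelling of the maps.*
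3. *For all $\alpha,\lambda>0$ and all sufficiently large $\beta$, every RS solution satisfies $\mathcal A(\bar\rho)<A^{RS}$.*

**Remark 2.** In case 2, apply Theorem 1 with a function of $|x|$ added to $U$. Configurations with $|x(s)|$ near $|\bar x|$ carry the full free energy and are surrounded by free-energy barriers of order $N$. The storage capacity is therefore positive, without any ansatz.

## 3. Interpolation techniques for general kernels

Throughout, $C$ and $c$ denote positive constants, and $\langle\cdot\rangle$ is the Gibbs average of the model at hand.

### 3.1 Known results

**(T1) Cascades** ([15, Chs. 2, 4], [16, Secs. 4, 5], [17]). Let $\mathfrak R$ be the Poisson–Dirichlet cascade whose overlap $\gamma^1\wedge\gamma^2$ is uniform on $[0,1]$. Let $X^q$ be the Gaussian field with covariance $q(\gamma^1\wedge\gamma^2)$. Put $X=X^q(\gamma)+\sqrt{\tau-q(1)}\,w$, where $w$ is a standard Gaussian variable integrated together with $\gamma$.

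If $f$ has bounded derivatives, then $T_f(q,\tau)=\mathbb E\log\int e^{f(X)}$, which is continuous in $(q,\tau)\in L^1\times\mathbb R$. Tilting by functions of cascade fields leaves $\gamma^1\wedge\gamma^2$ uniform. Under the tilt $e^{f(X)}$,

$$
\mathbb E[f'(X^1)f'(X^2)\mid\gamma^1\wedge\gamma^2=v]=\Gamma_f(q(v)),\qquad \nabla_qT_f=-\tfrac12\Gamma_f(q).
$$

Here $\Gamma_f(t)=\mathbb E\Phi'(t,\mathcal X_t)^2$, with $d\mathcal X=\zeta\Phi'dt+dB$ and $\mathcal X_0=0$. Moreover $\Gamma_f'=\mathbb E\Phi''(t,\mathcal X_t)^2\ge0$.

For a product of tilts by independent fields, the values of $T$ add. The fields are then conditionally independent given $\gamma^1\wedge\gamma^2$, each with the law it would have alone.

**(T2) Limits** ([15, Chs. 1–3]). Let $R_{12}=s^1\cdot s^2/N$. Suppose that $R_{11}\to m$ and that the Ghirlanda–Guerra identities hold asymptotically. Then, along subsequences, the off-diagonal overlap array converges in law to $q(\gamma^l\wedge\gamma^{l'})$ for some $q\in\mathcal Q_m$. When the covariance arrays of added Gaussian fields converge jointly with it, the associated cavity logarithms and Gibbs averages converge to their cascade versions.

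**(T3) Convexity** ([11, Sec. 6], restated in [5, Lemma 2.1]). Let $-\partial_t\phi=\phi''+\zeta\phi'^2$ with $\phi(\tau,\cdot)=\log\cosh$. For each $a\in[-1,1]$, the function $g_a(q)=\sup_y\{\tau-\phi(0,y)+ay\}$ is convex in $q$.

To apply (T3), write $\log(1+e^y)=y/2+\log2\cosh(y/2)$. In the Parisi equation, the linear part is absorbed by the shift $y\mapsto y+\frac12\int_t^\tau\zeta$. This gives

$$
\ell_\rho(h)=\log2-g_{2\rho-1}(h/8)+\frac{1-4\rho}8\int h .
$$

Thus $\ell_\rho(h)$ is concave in $h$. It is also concave and continuous in $\rho$.

For $0<\rho<1$, the infimum defining $\ell_\rho$ is attained at the unique $\psi$ with $\partial_\psi\ell=\rho$. The envelope theorem gives $p_\rho(h):=-2\nabla\ell_\rho(h)=\Gamma_f(h)$, with values in $[\rho^2,\rho]$. For this $f$ we have $0\le\Phi''\le1/4$, so $\Gamma_f'\le1/16$. For $\rho\in\{0,1\}$ we have $p_\rho=\rho$. Concavity now gives

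$$
S(p_\nu(h))=\ell_\nu(h)+\tfrac12\int h\,p_\nu(h).\tag{4}
$$

Finally, $S$ is convex in $q$ and jointly lower semicontinuous in $(q,\nu)$, and $\mathcal Q_1$ is compact in $L^1$.

### 3.2 Gaussian features

Partition the neurons into finitely many blocks $I_b$ with $|I_b|/N\to\pi_b>0$. For $\rho=(\rho_b)$, let $\Sigma(\rho)$ be the slice with $\lfloor\rho_b|I_b|\rfloor$ active neurons in each $I_b$. Put $\nu=\sum_b\pi_b\delta_{\rho_b}$, and let $m$ be its mean.

Let $G$ have independent standard Gaussian rows $g_{\mu k}$, for $\mu\le K$ and $k\le n$. Put $y_{\mu k}=g_{\mu k}\cdot s/\sqrt N$ and

$$
F_N(\rho)=\frac1N\mathbb E\log\sum_{s\in\Sigma(\rho)}\exp\sum_{\mu,k}u_k(y_{\mu k}).
$$

Suppose that $|u_k'(y)|\le C(1+|y|)$. Changing $\delta N$ neurons then changes the exponent by at most $C\sqrt\delta(N+\|G\|^2)$. Nearby slices are mapped into each other by such changes, with fibres of size $e^{No_\delta(1)}$. Hence

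$$
|F_N(\rho)-F_N(\rho')|\le\omega\Big(\sum_b\pi_b|\rho_b-\rho_b'|\Big)+o(1),\tag{5}
$$

where the modulus of continuity $\omega$ does not depend on the partition.

**Proposition 1.** *Suppose that the $u_k$ and their first three derivatives are bounded. Put $V(q)=\sum_kT_{u_k}(q,m)$. Then $F_N(\rho)\to\min_{q\in\mathcal Q_m}\{S(q)+\alpha V(q)\}$, uniformly in $\rho$.*

The proof is in App. A. To reach quadratic potentials, take a smooth nonincreasing cutoff $\varrho$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T\ge1$, put $\theta_T(y)=\int_0^{|y|}t\varrho(t/T)\,dt$. Then $\theta_T\uparrow\theta_\infty=y^2/2$, and

$$
0\le\theta_\infty-\theta_T\le y^4/T^2,\qquad|\theta_T'|\le C\min(|y|,T),\qquad|\theta_T''|+|\theta_T'''|\le C.\tag{6}
$$

The *truncation* $(T_+,T_-)$ takes $u_k=c_k\theta_{T_+}$ if $c_k>0$, and $u_k=c_k\theta_{T_-}$ if $c_k<0$.

**Lemma 1.** *Let an exponent contain a term $u(y(s))$ with $-C|y|^2\le u\le M$. Suppose that the process $y$ is independent of the other terms and that $\mathbb Ee^{c|y(s)|^2}\le C$ for every $s$. Then $\mathbb E\langle|y|^4\rangle\le C(1+M)^2$.*

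*Proof.* Let $\langle\cdot\rangle_-$ omit this term. By Jensen's inequality,

$$
\langle e^{c|y|^2}\rangle\le e^{M+C\langle|y|^2\rangle_-}\langle e^{c|y|^2}\rangle_- .
$$

Since $\log^2(e+\cdot)$ is concave, $\langle|y|^4\rangle\le C\log^2(e+\langle e^{c|y|^2}\rangle)$. Insert the first bound and take expectations. ∎

**Proposition 2.** *For $u_k=c_ky^2/2$,*

$$
F_N(\rho)\to\mathcal P(\nu)+\frac{\alpha m}2\sum_kc_k
$$

*uniformly in $\rho$. Truncation changes $F_N$ by at most $C(T_+^{-2}+T_-^{-2})$. This bound also holds if the slice is replaced by arbitrary weights independent of $G$.*

*Proof.* Take $T_+=\infty$ and $c_k>0$. The exponent is invariant under rotations in $\mu$ of the rows $g_{\mu k}$. So $(y_{\mu k})_\mu$ has a rotation-invariant law under $\mathbb E\langle\cdot\rangle$. Its norm is at most $\|G\|$, whence $\mathbb E\langle y_{\mu k}^4\rangle\le3\mathbb E\|G\|^4/K^2\le C$.

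For $c_k<0$ and any truncation, Lemma 1 with $M=0$ gives the same bound. Now use (6) and $|\log\langle e^{-\Delta}\rangle|\le\langle\Delta\rangle$ for $\Delta\ge0$. This proves the truncation estimate.

It remains to pass to the limit in Proposition 1. By monotone convergence in (T1), $T_{c\theta_T}$ tends to $T_{c\theta_\infty}$. For a step path with $c\Lambda(0)<1$, the Parisi equation has a quadratic solution with $\Phi''=c/(1-c\Lambda(t))$. Therefore

$$
T_{c\theta_\infty}(q,m)=\frac12\int_0^m\frac{c\,dt}{1-c\Lambda(t)}.\tag{7}
$$

Since $T_f$ is nonincreasing in $q$, approximation from both sides extends (7) to all such paths. For $c>0$ we have $1-c\Lambda(t)\le1-c\Lambda(0)+ct$, so (7) diverges as $c\Lambda(0)\uparrow1$. By monotonicity, the value is $+\infty$ when $c\Lambda(0)\ge1$.

Let first $T_-\to\infty$. This is a decreasing limit, so it commutes with the infimum over $q$. Then let $T_+\to\infty$. This is an increasing limit of lower semicontinuous functions on a compact set, so it also commutes with the minimum. Summing (7) over $k$ gives $\mathcal E+\frac m2\sum_kc_k$. ∎

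### 3.3 Finite environments

**Proposition 3.** *Theorem 1 holds when $\Omega$ is finite.*

*Proof.* By uniform approximation, assume that $U$ is Lipschitz. Write $\mathcal K=\sum_{k\le n}\kappa_k\phi_k\otimes\phi_k$, with $\phi_k$ centred and orthonormal. The feature vectors $\xi_i^\mu=(\phi_k(r_i^\mu))_k$ are independent, bounded and centred, with identity covariance.

Put $y_\mu=N^{-1/2}\sum_i\xi_i^\mu s_i$. Up to an error whose maximum over $s$ is $o(N)$ in $L^1$, the exponent is

$$
\sum_{\mu,k}\frac{c_k}2y_{\mu k}^2+N\Big(U-\frac{\alpha m(s)}2\sum_kc_k\Big).
$$

The $nK\times N$ feature matrix $\Xi$ satisfies $\sum_\mu|y_\mu|^2\le\|\Xi\|^2$. The usual net argument gives $\mathbb P(\|\Xi\|>C\sqrt N+t)\le2e^{-ct^2}$. This remains true if some features are Gaussian.

Let $A_N^j(T_+,T_-)$ be the expected free energy when the first $j$ maps are kept exact and the others are truncated. Let $\tilde A_N^j(T_+,T_-)$ be the same quantity with Gaussian features for $\mu>j$.

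The first $j$ maps divide the neurons into blocks indexed by $\Omega^j$, and their energy depends only on the slice. There are polynomially many slices. For fixed truncation, each slice free energy concentrates by bounded differences. Propositions 1 and 2 therefore give

$$
\lim_N\tilde A_N^j(\infty,\infty)=A^j:=\sup_{\rho:\Omega^j\to[0,1]}\mathcal A(\rho).\tag{8}
$$

*Step 1: replacing the features.* We claim that, for $1\le T_\pm\le\varepsilon\sqrt N$ and $\varepsilon\le1$,

$$
|A_N^j-\tilde A_N^j|\le C\varepsilon+CN^{-1/2}.\tag{9}
$$

Make each $\xi_i^\mu$ with $\mu>j$ Gaussian, independently with probability $t$. The $t$-derivative of $\mathbb E\log Z$ is the sum of the effects of the single replacements. Expand each effect around $\xi_i^\mu=0$. The terms of order at most two cancel.

By (6), third derivatives in $\xi_i^\mu$ are bounded by $CN^{-3/2}(1+\varepsilon\sqrt N\langle|y_\mu|^2\rangle)$. Moving $\xi_i^\mu$ by $v$ changes the Gibbs density by a factor at most $e^{C|v|}$. So each remainder is at most

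$$
CN^{-3/2}\big(1+\varepsilon\sqrt N(1+\mathbb E\langle|y_\mu|^2\rangle_t)\big),
$$

where $\langle\cdot\rangle_t$ refers to the mixture. Sum over $(i,\mu)$ and use $\mathbb E\|\Xi\|^2\le CN$. This proves (9).

*Step 2: upper bound.* Fix $\varepsilon$. On the event $\|\Xi\|^2\le C_0N$, each configuration has at most $C_0/\varepsilon^2$ maps with $|y_\mu|>\varepsilon\sqrt N$. Take $j=\lceil C_0/\varepsilon^2\rceil+1$. On this event, $Z_N\le\sum_{\mathcal S}Z_{\mathcal S}$. Here $\mathcal S$ ranges over sets of $j$ maps containing map $1$, and $Z_{\mathcal S}$ truncates the other maps at $T_\pm=\varepsilon\sqrt N$.

Resampling $r_i^\mu$ changes the exponent by at most $C(|y_\mu|/\sqrt N+1/N+\mathbf 1_{\mu=1})$, which is bounded. So the squared changes of $\log Z_{\mathcal S}$ sum to at most $C(N+\|\Xi\|^2)$. The $L^p$ Efron–Stein inequality [18, Ch. 15] gives

$$
\|\log Z_{\mathcal S}-\mathbb E\log Z_{\mathcal S}\|_p\le C_p\sqrt N .
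$$

The same bound holds for $\log Z_N$.

The $Z_{\mathcal S}$ are identically distributed, and there are $O(N^j)$ of them. Taking $p=4j$ shows that the maximum of their fluctuations is $o(N)$. The complementary event has exponentially small probability, and $|\log Z_N|\le CN^2$ always. By (8), (9) and Proposition 2,

$$
\limsup N^{-1}\mathbb E\log Z_N\le A^j+C\varepsilon .
$$

*Step 3: lower bound.* Fix $j$ and $T$. Truncating positive modes lowers the exponent, so the free energy is at least $A_N^j(T,\infty)-o(1)$.

Under the truncation $(T,T^3)$, Lemma 1 applied to a whole map gives $\mathbb E\langle|y_\mu|^4\rangle\le CT^4$ for $\mu>j$. Thus (6) and Jensen's inequality give

$$
A_N^j(T,\infty)\ge A_N^j(T,T^3)-CT^{-2}.
$$

Apply (9) with $\varepsilon=T^3/\sqrt N$, then Proposition 2 and (8). We obtain $\liminf N^{-1}\mathbb E\log Z_N\ge A^j-CT^{-2}$. Since $j$, $T$ and $\varepsilon$ are arbitrary, the proof is complete. ∎

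### 3.4 Arbitrary environments

**Lemma 2.** *For every symmetric centred kernel $\mathcal L$,*

$$
\mathbb E\max_s\Big|\sum_\mu\sum_{i\ne i'}\mathcal L(r_i^\mu,r_{i'}^\mu)s_is_{i'}\Big|\le C\big(N^2+N^{3/2}K^{1/2}\big)\|\mathcal L\|_2 .
$$

*Proof.* Put $\mathbf r_i=(r_i^\mu)_\mu$ and $\mathbb L(\mathbf r,\mathbf r')=\sum_\mu\mathcal L(r^\mu,r'^\mu)$. By centring, $\|\mathbb L\|_2=\sqrt K\|\mathcal L\|_2$ and $\|\mathbb L\|_{op}\le\|\mathcal L\|_2$.

The sum over $i\neq i'$ is four times the average, over subsets $I$, of the sum over $i\in I$ and $i'\notin I$. It therefore suffices to bound $\mathbb E\max_s\sum_{i\in I}|f_s(\mathbf r_i)|$, where $f_s=\sum_{i'\notin I}s_{i'}\mathbb L(\cdot,\mathbf r_{i'})$.

For any class of functions, symmetrization and contraction [18, Ch. 11] give

$$
\mathbb E\sup_f\sum_i|f(\mathbf r_i)|\le N\sup_f\|f\|_2+4\,\mathbb E\sup_f\Big|\sum_i\epsilon_if(\mathbf r_i)\Big|,
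$$

with independent signs $\epsilon_i$. Apply this to $\{f_s\}$, conditionally on $(\mathbf r_{i'})_{i'\notin I}$. The expected Rademacher supremum is at most $N^{3/2}\|\mathbb L\|_2$.

Next, $\max_s\|f_s\|_2\le\sup_{\|v\|_2\le1}\sum_{i'}|\mathbb Lv(\mathbf r_{i'})|$. A second application bounds the expectation of this by $N\|\mathbb L\|_{op}+4\sqrt N\|\mathbb L\|_2$. ∎

**Lemma 3.** *The functional $\mathcal P$ is finite, uniformly continuous in $\nu$ for the Wasserstein distance, and Lipschitz in $(\kappa_k)\in\ell^2$, uniformly in $\nu$. Moreover, $\mathcal P/\beta$ is nonincreasing in $\beta$.*

*Proof.* Suppose first that the spectrum and the support of $\nu$ are finite. By Proposition 2, $\mathcal P$ is the limiting slice free energy for the kernel $\sum_k\kappa_kg_kg_k'$ on Gaussian space, with self-couplings removed. The claims follow from (5), Lemma 2, and the monotonicity of $\beta^{-1}\log\sum e^{\beta H}$.

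For general $\nu$, take a grid of mesh $\delta$. Let $\nu^-$ replace $\rho$ by its conditional mean in each cell. Let $\nu^+$ round $\rho$ randomly to the endpoints of its cell, preserving the mean. Concavity in $\rho$ gives $\mathcal P(\nu^+)\le\mathcal P(\nu)\le\mathcal P(\nu^-)$. The outer terms differ by $o_\delta(1)$, so the claims extend to $\nu$.

Finally, a mode with $|c_k|\le1/2$ contributes between $0$ and $c_k^2$ to $\mathcal E$. Infinite spectra are thus uniform limits of finite ones. ∎

*Proof of Theorem 1.* Take increasing finite partitions generating the $\sigma$-field of $\Omega$. Let $\mathcal K_l$ and $\eta_l$ be the conditional expectations of $\mathcal K$ and $\eta$. The kernels $\mathcal K_l$ are centred, and Proposition 3 applies to them.

By Lemma 2 and the continuity of $U$, replacing $(\mathcal K,\eta)$ by $(\mathcal K_l,\eta_l)$ changes $N^{-1}\log Z_N$ by $o_l(1)$ in $L^1$, uniformly in $N$.

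For profiles measurable with respect to the $l$-th partition, this replacement leaves the first two terms of $\mathcal A$ unchanged. The third changes by $O(\|\mathcal K-\mathcal K_l\|_2)$, by Lemma 3 and the Hoffman–Wielandt inequality. For each $j$, such profiles become dense in $L^1$, and $\mathcal A$ is $L^1$-continuous. Hence the suprema converge to $\sup_\rho\mathcal A(\rho)$. ∎

*Proof of Corollary 1.* Let $q$ be a minimizer. Define $h$ by (2), and put $p=p_\nu(h)\in\mathcal Q_m$. Differentiation gives $\alpha\nabla\mathcal E(q)=-h/2$. Since $S$ is convex, $q$ minimizes $q'\mapsto S(q')-\frac12\int hq'$.

Comparing with $p$ and using (4) gives $S(q)\le\ell_\nu(h)+\frac12\int hq$. So $h$ attains the supremum defining $S(q)$. Differentiating in the directions $\mathbf 1_{[v,1)}$ and $\pm h$ gives

$$
\int_v^1(p-q)\ge0,\qquad\int h(p-q)=0 .
$$

Therefore $S(p)=S(q)$ and $\Lambda_p\le\Lambda_q$. The integrand of $\mathcal E$ is strictly increasing in $\Lambda$. Minimality forces $\Lambda_p=\Lambda_q$, that is, $p=q$. ∎

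## 4. From general kernels back to the cosine model

We prove Theorem 2. For a profile $\rho$, put $m=\mathbb E\rho$, $x_\mu=\mathbb E[r^\mu\rho]$ and $\mathbf x=(x_\mu)_\mu$. Write $r_1$ for the first coordinate of a uniform point of the sphere.

**A bound from constant paths.** For constant $h$, the path $q=p_{\nu_\rho}(h)$ is constant. Explicitly, $p_\rho(h)=\mathbb E_z\sigma(\psi+\sqrt hz)^2$, where $\mathbb E_z\sigma(\psi+\sqrt hz)=\rho$. Implicit differentiation and $|\sigma''|\le\sigma'\le1/4$ give

$$
|\partial_\rho p_\rho|\le2,\qquad|\partial_hp_\rho|\le1,\qquad \rho-p_\rho\le(2\pi h)^{-1/2}.\tag{10}
$$

For constant $q$ we have $U+\alpha\mathcal E(q)=\Theta(m,q)$. Given $\psi_0\in\mathbb R$, put

$$
Y_{\mathbf x}=\psi_0+\beta\sum_\mu x_\mu\cdot r^\mu+\sqrt hz,\qquad\rho_{\mathbf x}=\mathbb E_z\sigma(Y_{\mathbf x}),\qquad\Delta(\mathbf x)=\mathbb E\log(1+e^{Y_{\mathbf x}})-\tfrac\beta2|\mathbf x|^2 .
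$$

Since $\partial_\psi^2\ell\le1/4$, every $\psi$ satisfies $\ell_\rho\le\ell-\psi\rho-2(\rho-\partial_\psi\ell)^2$. Use $q$ as a trial path in (1), apply (4), and take $\psi=\psi_0+\beta\sum_\mu x_\mu\cdot r^\mu+h/2$. Whenever $\chi<1$, this yields

$$
\mathcal A(\rho)\le\Delta(\mathbf x)-2\|\rho-\rho_{\mathbf x}\|_2^2+\Theta(m,q)-\tfrac h2(m-q)-\psi_0m.\tag{11}
$$

**Proof of part 1.** At $(\rho,h,\psi_0)=(\bar\rho,\bar h,\bar\psi)$, the right side of (11) equals $A^{RS}$. Equality holds exactly when $\bar q$ is a minimizer in (1). ∎

**Proof of part 2.** All limits below are taken as $(\alpha,\lambda)\to(0,1)$.

*Step 1: the solution.* The function $\mathcal G(w)=\mathbb E\log2\cosh(\beta r_1\sqrt w/2)$ is strictly concave, with $\mathcal G'(0)=\beta^2/(8d)>\beta/2$. So $\mathcal G(t^2)-\beta t^2/2$ has a unique maximizer $x_0>0$. Integration by parts on the sphere gives

$$
x_0=\mathbb E[r_1\sigma(\beta x_0r_1)]=\frac{\beta x_0}{d-1}\mathbb E[(1-r_1^2)\sigma'(\beta x_0r_1)] .
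$$

Since $\sigma'(\beta x_0r_1)$ is strictly decreasing in $r_1^2$, Chebyshev's association inequality gives

$$
\beta\,\mathbb E[r_1^2\sigma'(\beta x_0r_1)]<\frac\beta d\,\mathbb E\sigma'(\beta x_0r_1)<1.\tag{12}
$$

The implicit function theorem now provides a solution of (3) with $\bar x$ along the first axis and $|\bar x|\to x_0$. Also $A^{RS}\to\mathcal G(x_0^2)-\beta x_0^2/2$.

*Step 2: replica symmetry at $\bar\rho$.* Let $q$ minimize (1) for $\nu_{\bar\rho}$. Corollary 1 gives $q\ge\mathbb E\bar\rho^2$, so $\Lambda\le\mathbb E\bar\rho(1-\bar\rho)$. By (12), $\beta\Lambda/d$ stays bounded away from $1$. Then (2) and $\Gamma_f'\le1/16$ give

$$
q(1)-q(0)\le C\alpha\,(q(1)-q(0)).
$$

So $q$ is constant for small $\alpha$. By (10), equation (2) is a contraction on constants in $[\mathbb E\bar\rho^2,\bar m]$. Hence $q=\bar q$ and $\mathcal A(\bar\rho)=A^{RS}$.

*Step 3: localization.* Given any $\rho$, take $\psi_0=0$ and $h=\beta^2\xi^2/d$. Choose $\xi=0$ if this gives $\chi\le1-\sqrt\alpha$. Otherwise choose $\xi$ so that $\chi=1-\sqrt\alpha$. By (10), such a $\xi$ exists and is at most $1$.

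Let $g$ be a standard Gaussian vector in $\mathbb R^d$. Put $\mathbf Z=\sum_\mu|x_\mu|r^\mu+\xi g/\sqrt d$ and $t^2=|\mathbf x|^2+\xi^2$, which is bounded. By isotropy, $Y_{\mathbf x}$ has the law of $\beta r_1|\mathbf Z|$, with $r_1$ independent of $\mathbf Z$. Since $\frac h2(m-q)=\frac\beta2\xi^2\chi$, the bound (11) becomes

$$
\mathcal A(\rho)\le\mathbb E\mathcal G(|\mathbf Z|^2)-\tfrac\beta2t^2-2\|\rho-\rho_{\mathbf x}\|_2^2+o(1),
$$

uniformly in $\rho$. Moreover,

$$
\mathbb E|\mathbf Z|^2=t^2,\qquad\operatorname{Var}|\mathbf Z|^2=\frac2d\Big(t^4-\sum_\mu|x_\mu|^4\Big),
$$

and all moments of $\mathbf Z$ are bounded.

Suppose that $\mathcal A(\rho)\ge A^{RS}-o(1)$. Jensen's inequality and strict concavity force $t\to x_0$, $\operatorname{Var}|\mathbf Z|^2\to0$ and $\|\rho-\rho_{\mathbf x}\|_2\to0$. So one $|x_\mu|$ tends to $x_0$, while $\xi$ and the joint norm of the other overlaps vanish. After relabelling and rotating, $x_1$ is parallel to $\bar x$ and $\|\rho-\bar\rho\|_2\to0$.

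*Step 4: local optimality.* For such $\rho$, use (11) with $(h,\psi_0)=(\bar h,\bar\psi)$. By (3), $\Delta$ is stationary at $\bar{\mathbf x}=(\bar x,0,\dots)$.

On the subspace where $x_1$ is parallel to $\bar x$, the Hessian of $\Delta$ at $\bar{\mathbf x}$ is diagonal. Its entries are $-\beta+\beta^2\mathbb E[r_1^2\sigma'(Y)]$ and $-\beta+\beta^2\mathbb E\sigma'(Y)/d$. By (12), both are negative and bounded away from $0$. Third derivatives are bounded independently of $j$. Hence $\Delta(\mathbf x)\le\Delta(\bar{\mathbf x})-c|\mathbf x-\bar{\mathbf x}|^2$.

The last three terms of (11) are stationary at $(\bar m,\bar q)$, with Hessian $O(\alpha+|\lambda-1|)$ nearby. By (10),

$$
|m-\bar m|+|q-\bar q|\le3\|\rho-\bar\rho\|_2\le3\|\rho-\rho_{\mathbf x}\|_2+C|\mathbf x-\bar{\mathbf x}| .
$$

Therefore $\mathcal A(\rho)\le A^{RS}-c\|\rho-\bar\rho\|_2^2$. Together with Steps 2 and 3, this proves part 2. ∎

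**Proof of part 3.** We use the classical negative-entropy argument. Suppose that $\mathcal A(\bar\rho)=A^{RS}$. Keep $\nu_{\bar\rho}$ and $\bar q$ fixed, and vary the inverse temperature. The function $S(\bar q)+\alpha\mathcal E(\bar q)$ lies above $\mathcal P$ and touches it at $\beta$. Since $\mathcal P/\beta$ is nonincreasing,

$$
S(\bar q)+\alpha(\mathcal E-\beta\partial_\beta\mathcal E)(\bar q)\ge0 .
$$

Let $H$ be the binary entropy. By (4) and Gaussian integration by parts, $S(\bar q)=\mathbb EH(\sigma(Y))+\frac{\bar h}2(\bar m-\bar q)$. The inequality becomes

$$
\mathbb EH(\sigma(Y))\ge\frac{\alpha d}2\Big[\log(1-\bar\chi)+\frac{\bar\chi}{1-\bar\chi}\Big]\ge\frac{\alpha d}4\bar\chi^2.\tag{13}
$$

The constants below do not depend on $\beta\ge1$ or on the solution. If $(\lambda-1)\bar m\le\alpha/2$, then $\bar\psi\ge0$, and so $\bar m\ge1/2$. In either case $\bar q\ge\bar m^2\ge c$, whence $\bar h\ge c\beta^2$. The density of $Y$ is thus at most $C/\beta$, and so is the left side of (13).

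If $\bar\chi\le1/2$, then given $r$, the Gaussian variable $Y/\beta$ has bounded mean and variance in $[c,C]$. Therefore $\bar\chi=\beta\mathbb E\sigma'(Y)/d\ge c$. So $\bar\chi$ is always bounded below, and (13) fails for large $\beta$. ∎

## 5. Conclusions

The free energy of a place-cell network is a supremum over activity profiles of three terms: inhibition, the energy of the retrieved maps, and a Parisi functional. The last term depends on the kernel only through its spectrum. For the cosine kernel, the formula of [1] is its restriction to constant paths and single-map profiles. That restriction is exact at small load and mild inhibition, and fails at sufficiently low noise.

We have not evaluated the critical load, and the neighbourhood in Theorem 2 is not explicit. We also leave open for which kernels a single retrieved map always attains the supremum.

## Appendix A. Proof of Proposition 1

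By (5), pointwise convergence suffices. We call each row $g_{\mu k}$ a *pattern of label $k$*.

### A.1 A perturbation

Put $e_N=N^{3/8}$ and $\mathbf m_b=N^{-1}\sum_{i\in I_b}s_i$. Let $Y_l$, $l\ge1$, be independent centred Gaussian fields with covariance $4^{-l}\exp(-l|s^1-s^2|^2/N)$. For $a_l\in[0,2]$ and $a_b\in[-1,1]$, add to the exponent

$$
e_N\sum_la_lY_l(s)+e_N^2\sum_ba_b\mathbf m_b(s).
$$

Define $\mathrm{pen}(a)=4e_N^2\big(\sum_l4^{-l}(a_l-1)^2+\sum_ba_b^2\big)$. Both the penalty and the change in $\mathbb E\log Z$ are $O(e_N^2)=o(N)$.

**Lemma 4.** *Suppose that $\mathbb E|I_b|\le N$ and that $\operatorname{Var}\log Z\le CN$ uniformly in $a$. At a maximizer of $\mathbb E\log Z-\mathrm{pen}(a)$, the vector $\mathbf m$ concentrates and the Ghirlanda–Guerra identities hold asymptotically.*

*Proof.* The derivatives of $\mathbb E\log Z$ in $a_l$ and $a_b$ lie in $[0,2e_N^24^{-l}]$ and $[0,e_N^2]$, respectively. So a maximizer has $a_l\in[1,5/4]$ and $a_b\in[0,1/8]$.

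Let $\varphi(\delta)$ be $\log Z$ with one coordinate shifted by $\delta$, and put $\bar\varphi=\mathbb E\varphi$. Convexity and maximality give

$$
0\le\bar\varphi(\delta)-\bar\varphi(0)-\delta\bar\varphi'(0)\le4e_N^2\delta^2\qquad(|\delta|\le1/2).
$$

Thus $\bar\varphi''(0)\le8e_N^2$, which controls thermal fluctuations. Convexity of $\varphi$ also gives

$$
\mathbb E|\varphi'(0)-\bar\varphi'(0)|\le C(e_N^2\delta+\sqrt N/\delta)=o(e_N^2)\qquad\text{for }\delta=N^{-1/8}.
$$

Hence $\mathbf m$ concentrates, and $\mathbb E\langle|Y_l-\mathbb E\langle Y_l\rangle|\rangle=o(e_N)$. Integration by parts, as in [15, Sec. 3.2], gives the identities for every power of $e^{-|s^1-s^2|^2/N}$. They pass to $R_{12}$, since $R_{11}=\sum_b\mathbf m_b$ concentrates. ∎

### A.2 Upper bound by interpolation

Fix $q\in\mathcal Q_m$ with $S(q)<\infty$. Let $q_M$ be its average over each of $M$ equal subintervals of $[0,1)$. Below, $h$ ranges over paths that are constant on these subintervals.

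On $\Sigma(\rho)$ times the cascade, use a Poisson$(t\alpha N)$ number of patterns of each label, with $t\in[0,1]$. Add the perturbation and the field $\sum_is_i(X_i^h(\gamma)-h(1)/2)$, where the $X_i^h$ are independent. Call the resulting free energy $f_N(t,h,a)$. For $\delta,\varepsilon\in(0,1)$, maximize

$$
\Psi_N=f_N(t,h,a)-\frac{\mathrm{pen}(a)}N+\frac12\int hq-\varepsilon\int h^2-t\big(\alpha V(q_M)+\delta\big).
$$

The term $-\varepsilon\int h^2$ confines maximizers to a compact set independent of $N$. Replacing the slice constraints by Lagrange multipliers and using (T1) gives $f_N(0,h,a)\le\ell_\nu(h)+o(1)$ on that set. Also $|f_N(t,h,a)-f_N(0,h,a)|\le C$, and $\max\Psi_N\ge-o(1)$. So maximizers satisfy $\varepsilon\int h^2\le C+o(1)$, with $C$ independent of $\varepsilon$.

Lemma 4 applies. Indeed, the patterns contribute $O(N)$ to the variance by bounded differences, and the Gaussian fields contribute $O(N)$ by the Poincaré inequality. The weights of the finite cascade contribute $O(1)$; see [12, Sec. 4].

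Suppose that the maximizer has $t>0$ along a subsequence. Let $p$ be a limiting overlap path given by (T2). Then

$$
\alpha V(q_M)+\delta\le\partial_tf_N=\alpha\sum_k\mathbb E\log\big\langle e^{u_k(g\cdot s/\sqrt N)}\big\rangle\to\alpha V(p).\tag{14}
$$

For a grid point $v$, the derivative of $f_N$ in the direction $\mathbf 1_{[v,1)}$ is $-\frac12\mathbb E\langle R_{12}\mathbf 1_{\gamma^1\wedge\gamma^2\ge v}\rangle$. The event has probability $1-v$. So maximality and rearrangement give

$$
\int_v^1p\ge\int_v^1q_M-C\sqrt\varepsilon .
$$

This extends to all $v$, because the left side is concave and the right side is affine between grid points.

By (T1), $-\nabla V$ is always bounded, nonnegative and nondecreasing. Integrating along the segment from $q_M$ to $p$ gives $V(p)\le V(q_M)+C\sqrt\varepsilon$. For small $\varepsilon$, this contradicts (14).

The maximum is therefore eventually attained at $t=0$, where $\Psi_N\le S(q)+o(1)$. Evaluating $\Psi_N$ at $t=1$, $h=0$ gives

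$$
\limsup F_N(\rho)\le S(q)+\alpha V(q_M)+\delta .
$$

Let $\delta\to0$ and $M\to\infty$.

### A.3 Lower bound by the cavity method

Let $N$ be a large real number. Take Poisson$(\pi_bN)$ neurons of each type and Poisson$(\alpha N)$ patterns of each label, and allow all configurations. Add the perturbation and the term $NW(\mathbf m)$, where

$$
W(\mathbf m)=-L\frac{|\mathbf m-\mathbf m^0|^2}{1+|\mathbf m-\mathbf m^0|^2},\qquad\mathbf m_b^0=\pi_b\rho_b .
$$

Given $k'$ patterns, one more pattern changes the conditional mean of $\log Z$ by $O(1)$, and one more neuron changes it by $O(1+k'/N)$. The Efron–Stein inequality and the Gaussian and Poisson Poincaré inequalities then give $\operatorname{Var}\log Z\le CN$.

Put $\mathcal F(N)=\max_a\{\mathbb E\log Z-\mathrm{pen}(a)\}$. This function is locally Lipschitz. At almost every $N$, its derivative is the partial derivative in $N$ at a maximizer. Choose a sequence of such $N\to\infty$ with

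$$
\lim\mathcal F'(N)\le\liminf\mathcal F(N)/N .
$$

By Lemma 4 and (T2), we may assume that $\mathbf m$ converges to a constant vector, still denoted $\mathbf m$. We may also assume that the overlaps converge to a path $q$. In Steps 1–3, $m=\sum_b\mathbf m_b$.

Adding a neuron or differentiating in $N$ changes the covariance and the deterministic part of the perturbation by $O(e_N^2/N)=o(1)$. By Gaussian interpolation, these changes can be ignored.

*Step 1: adding patterns.* Index all patterns by $\iota$, and put

$$
P_{12}=\frac1N\sum_\iota u_\iota'(y_\iota^1)u_\iota'(y_\iota^2),\qquad B=\frac1N\sum_\iota(u_\iota''+u_\iota'^2)(y_\iota).
$$

Let $\Gamma=\alpha\sum_k\Gamma_{u_k}$, extended to a bounded continuous function, and let $h=\Gamma(q)$. Mecke's formula [19, Ch. 4] turns a sum over one or two patterns into an average with one or two fresh patterns added. By (T1) and (T2), for bounded continuous $\varphi$,

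$$
\mathbb E\langle\varphi(R_{12})P_{12}\rangle\to\int\varphi(q)h,\qquad\mathbb E\langle P_{12}^2\rangle\to\int h^2 .
$$

Taking $\varphi=\Gamma$ shows that $P_{12}-\Gamma(R_{12})\to0$ in $L^2$. The same computation with one replica shows that $P_{11}$ and $B$ converge in $L^2$ to constants $\tau\ge h(1)$ and $B_0$.

*Step 2: adding a neuron.* An active new neuron of type $b$ adds to the exponent

$$
N^{-1/2}\sum_\iota g_\iota u_\iota'(y_\iota)+\tfrac12(B-P_{11})+\partial_bW(\mathbf m)+o(1),
$$

where the $g_\iota$ are fresh standard Gaussian variables. The error vanishes in $L^2$, and each fixed exponential moment of every term stays bounded.

The first term is Gaussian with covariance $P_{12}$. So the expected increment of $\log Z$ tends to $\ell(h,\psi_b)$, where $\psi_b=B_0/2+\partial_bW(\mathbf m)$.

Put $\rho_b'=\partial_\psi\ell(h,\psi_b)$ and $\nu'=\sum_b\pi_b\delta_{\rho_b'}$. Mecke's formula for the neurons gives

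$$
\mathbf m_b=\pi_b\rho_b',\qquad\int\varphi(q)\,q=\int\varphi(q)\,p_{\nu'}(h)
$$

for bounded Lipschitz $\varphi$. The path $p_{\nu'}(h)$ is a function of $h$, hence of $q$. Therefore $q=p_{\nu'}(h)$.

*Step 3: rescaling.* By Gaussian integration by parts, the explicit dependence of the exponent on $N$ contributes

$$
-\tfrac12\mathbb E\langle R_{11}B-R_{12}P_{12}\rangle+\mathbb E\langle W-\mathbf m\cdot\nabla W\rangle
\ \to\ W(\mathbf m)-\sum_b\mathbf m_b\psi_b+\tfrac12\int hq .
$$

The two Poisson intensities contribute $\alpha V(q)$ and $\sum_b\pi_b\ell(h,\psi_b)$. Since $\ell(h,\psi_b)-\psi_b\rho_b'=\ell_{\rho_b'}(h)$, identity (4) gives

$$
\liminf\mathcal F(N)/N\ge W(\mathbf m)+S(q)+\alpha V(q),\tag{15}
$$

with $S$ and $V$ computed for $\nu'$.

*Step 4: restoring the slice.* Decompose into slices and use bounded differences and (5). The free energy $\varphi_N(L)$ of the present model then satisfies

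$$
F_{\lfloor N\rfloor}(\rho)-o(1)\le\varphi_N(L)\le F_{\lfloor N\rfloor}(\rho)+\omega_L+o(1),
$$

uniformly in $a$, where $\omega_L\to0$ as $L\to\infty$. Convexity in $L$ gives

$$
\mathbb E\langle-W\rangle\le2\big(\varphi_N(L/2)-\varphi_N(L)\big)\le2\omega_{L/2}+o(1).
$$

Hence $W(\mathbf m)\to0$ and $\rho'\to\rho$ as $L\to\infty$. Compactness and lower semicontinuity in (15) now give $\liminf F_N(\rho)\ge\min_q\{S(q)+\alpha V(q)\}$. ∎
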